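\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assL}{Assumption L}
\newtheorem*{assE}{Assumption E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Lb}{\mathbf L}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\NN}{\mathbf N}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\boldsymbol\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cG}{\mathcal G}
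\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\past}{\mathscr F_{-\infty}^0}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact rates of complete regularity for the innovations\\ of sampled multivariate CARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear innovations of an equidistantly sampled, causal multivariate CARMA process are shown to be exponentially completely regular ($\beta$-mixing) for every square-integrable driving L\'evy process. No continuity assumption is needed, and multiple eigenvalues are allowed. Upper and lower bounds for the exponential rate are given in terms of the Kalman filter and of certain jump intensities. They coincide, and give the exact rate of both the $\alpha$- and the $\beta$-mixing coefficients, if the L\'evy process is univariate, has a finite L\'evy measure or has a non-singular Gaussian component. They also coincide for every L\'evy process if the sampled system and its Kalman filter have no eigenvalue in common. An example shows that in general an exact rate need not exist and that both bounds can be attained by the same process.
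\end{abstract}

\noindent\textit{Keywords:} complete regularity; Kalman filter; linear innovations; mixing rate; multivariate CARMA process; sampling; strong mixing.

\section{Introduction}

L\'evy-driven CARMA processes \cite{Br} and their multivariate versions (MCARMA processes, \cite{MS}) are standard linear models for time series in continuous time. Observed on an equidistant grid, they become vector ARMA processes whose innovations are uncorrelated but in general dependent. The estimation theory for such weak ARMA models in \cite{BF} requires the innovations to be strongly mixing. This does not follow from the mixing of the sampled process, which is known from \cite{Ma,MS}, because every innovation depends on the infinite past. Indeed, a stable autoregressive filter can turn an i.i.d.\ sequence into one that is not strongly mixing \cite{An}.

Schlemm and Stelzer \cite[Theorem 4.3]{SS} proved that the innovations are exponentially completely regular under two additional hypotheses. The eigenvalues of the state transition matrix must be distinct, and the law of a certain vector of stochastic integrals must have an absolutely continuous component. They verified the second hypothesis for several classes of L\'evy processes; the Poisson process, for instance, is not among them. Their proof rests on Mokkadem's theorem \cite{Mo} and gives no value for the rate. In \cite{SS2} they name the continuity hypothesis as a reason for basing their estimation theory on the mixing of the observations instead. We know of no later improvement of their theorem.

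This paper has two aims. The first is to remove both hypotheses. The second is to find the rate of mixing, which turns out to be set by the slower of two mechanisms. The Kalman filter forgets the effect of a jump like $\rho^n$, where $\rho$ is a spectral radius. In addition, with probability of order $\ee^{-\lambda hn}$ some observable part of the system receives no noise during $n$ sampling intervals of length $h$. We prove that
\[
\lim_{n\to\infty}\alpha(n)^{1/n}=\lim_{n\to\infty}\beta(n)^{1/n}=\max\{\rho,\ee^{-\lambda h}\}
\]
with explicit $\rho$ and $\lambda$, apart from an exceptional class of models. For that class we give two-sided bounds and show that the limits need not exist.

Several ideas come from earlier work. Obtaining smoothness from the jump times rather than the jump sizes is the method of \cite{DLS}. It was used for exponential ergodicity of equations with jumps by Kulik \cite{Ku}, and for absolute continuity of Ornstein--Uhlenbeck processes by Simon \cite{Si}, whose rank argument is the model for our Lemma~\ref{lem:span}. Upper bounds on rates under smoothness assumptions on the noise are given in \cite{PT} for linear processes and in \cite{Wa} for Ornstein--Uhlenbeck processes. For a one-dimensional Markovian storage model, \cite[Section 5.2]{Ba} identifies the optimal total variation rate as the minimum of a jump rate and a contraction rate. Our formula has the same shape. The innovations, however, are a white noise which reveals only part of the underlying state, so the lower bounds need different arguments.

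Section~\ref{sec:levy} collects what we need about L\'evy processes. Section~\ref{sec:ssm} gives a state space representation of the innovations. The main results are stated in Section~\ref{sec:main}, and the longer proofs are in Section~\ref{sec:proofs}.

Elements of $\R^p$ are columns and elements of $\C^{1\times p}$ are rows. We write $wV=0$ if the row $w$ annihilates the subspace $V$. The symbol $\|\cdot\|$ stands for Euclidean and operator norms, $\|\cdot\|_{\rm TV}$ for the total variation norm, $\delta_y$ for a point mass and $M^+$ for the Moore--Penrose inverse of $M$. The letter $c$ denotes positive constants which may change from line to line and never depend on $n$. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$ for large $n$.

\section{Multivariate L\'evy processes}\label{sec:levy}

Let $\Lb=(\Lb(t))_{t\in\R}$ be a two-sided L\'evy process in $\R^m$ with Gaussian covariance matrix $\Sigma^\cG$ and L\'evy measure $\nu$; see \cite{Sa} for background. Linear innovations are defined through second moments, so we assume the following.

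\begin{assL}
$\E\|\Lb(1)\|^2<\infty$ and $\E\Lb(1)=0$.
\end{assL}

Then $\Lb=\Lb^\cG+\Lb^\cJ$ is the sum of a Brownian motion and an independent compensated jump process. It takes its values in the image of $\Sigma^\Lb=\E\Lb(1)\Lb(1)^{\rm T}=\Sigma^\cG+\int xx^{\rm T}\nu(\mathrm dx)$. Replacing $\R^m$ by this image, we may and do assume that $\Sigma^\Lb$ is non-singular. Equivalently, $\im\Sigma^\cG$ and $\supp\nu$ together span $\R^m$.

For a square-integrable function $f\colon\R\to\R^{1\times m}$, the integral $\int f\dd\Lb$ is infinitely divisible, and
\begin{equation}\label{eq:LK}
\log\E\ee^{\ii\int f\dd\Lb}=-\frac12\int f(u)\Sigma^\cG f(u)^{\rm T}\dd u+\iint\bigl(\ee^{\ii f(u)x}-1-\ii f(u)x\bigr)\nu(\mathrm dx)\dd u .
\end{equation}
We use three facts about an infinitely divisible law on $\R$. Its characteristic function has no zeros. If it has no Gaussian part and its L\'evy measure has finite mass $a$, then it has an atom of mass at least $\ee^{-a}$. In all other cases it has no atoms \cite[Theorem 27.4]{Sa}.

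\section{MCARMA processes and a state space model for their innovations}\label{sec:ssm}

By \cite[Corollary 3.4]{SS}, MCARMA processes are the outputs of continuous-time state space models
\begin{equation}\label{eq:ssm}
\mathrm d\X(t)=A\X(t)\dd t+B\dd\Lb(t),\qquad\Y(t)=C\X(t),
\end{equation}
with $A\in\R^{N\times N}$, $B\in\R^{N\times m}$ and $C\in\R^{d\times N}$.

\begin{assE}
Every eigenvalue of $A$ has negative real part.
\end{assE}

We consider the stationary causal solution $\X(t)=\int_{-\infty}^t\ee^{A(t-u)}B\dd\Lb(u)$, fix $h>0$ and put $\Y_n=\Y(nh)$.

\begin{definition}
Let $P_n$ be the orthogonal projection in $L^2$ onto the closed span of the components of $\Y_k$, $k\le n$, applied to vectors componentwise. The \emph{linear innovations} of the sampled process are $\eps_n=\Y_n-P_{n-1}\Y_n$, $n\in\Z$.
\end{definition}

We first discard the states that are never reached and those that cannot be seen on the grid. Let
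\[
\mathcal R=\spn\{\ee^{Au}Bx:u\in\R,\ x\in\R^m\},\qquad
\mathcal N=\{v\in\mathcal R:C\ee^{Ahk}v=0\text{ for all }k\ge0\}.
\]
Both spaces are invariant under $\ee^{Ah}$, and $\X(t)\in\mathcal R$ almost surely. Let $\pi\colon\mathcal R\to\R^p$ be a linear surjection with kernel $\mathcal N$. We assume $p\ge1$, since otherwise $\Y=0$. Define matrices $F$ and $H$ by $F\pi=\pi\ee^{Ah}$ and $H\pi=C$ on $\mathcal R$, and put
\[
g(u)=\pi\ee^{Au}B,\qquad\X_n=\pi\X(nh),\qquad\NN_n=\int_{(n-1)h}^{nh}g(nh-u)\dd\Lb(u).
\]
The matrix $F$ is invertible. The function $g$ is real analytic, tends to zero as $u\to\infty$ and satisfies $g(u+h)=Fg(u)$. The $\NN_n$ are i.i.d., and
\[
\X_n=F\X_{n-1}+\NN_n,\qquad\Y_n=H\X_n .
\]
By construction $(H,F)$ is \emph{observable}, that is, the rows of $H,HF,\dots,HF^{p-1}$ span $\R^{1\times p}$. The quantities of the stationary Kalman filter are
\[
\be_n=\X_n-P_{n-1}\X_n,\qquad\Omega=\E\be_n\be_n^{\rm T},\qquad K=F\Omega H^{\rm T}(H\Omega H^{\rm T})^+,\qquad\Phi=F-KH .
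\]
The next statement is standard; compare \cite[Proposition 2.1]{SS2}. We include its short proof because $H\Omega H^{\rm T}$ may be singular here.

\begin{proposition}\label{prop:kalman}
Under Assumptions \textup{L} and \textup{E}, the matrix $\Omega$ is positive definite, the spectral radius of $\Phi$ is less than one, $(H,\Phi)$ is observable, and
\begin{equation}\label{eq:rec}
\eps_n=H\be_n,\qquad\be_n=F\be_{n-1}-K\eps_{n-1}+\NN_n=\Phi\be_{n-1}+\NN_n=\sum_{j\ge0}\Phi^j\NN_{n-j}.
\end{equation}
\end{proposition}

\section{Complete regularity of the innovations and its rate}\label{sec:main}

Let $\past=\sigma(\eps_k:k\le0)$ and $\mathscr F_n^\infty=\sigma(\eps_k:k\ge n)$. The mixing coefficients of the innovations are
\[
\alpha(n)=\sup_{D\in\past,\,D'\in\mathscr F_n^\infty}|\Pb(D\cap D')-\Pb(D)\Pb(D')|,\qquad
\beta(n)=\E\sup_{D\in\mathscr F_n^\infty}|\Pb(D\mid\past)-\Pb(D)| .
\]
Both are non-increasing, and $\alpha(n)\le\beta(n)$. If $\phi$ and $\phi'$ are complex random variables of modulus at most one, measurable with respect to $\past$ and $\mathscr F_n^\infty$ respectively, then
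\begin{equation}\label{eq:cov}
|\E\phi\phi'-\E\phi\,\E\phi'|\le16\,\alpha(n);
\end{equation}
see \cite{Bra}. The innovations are \emph{exponentially completely regular} if $\beta(n)\le cr^n$ for some $r<1$.

\begin{theorem}\label{thm:mix}
Let $\Y$ be the output of the model \eqref{eq:ssm} under Assumptions \textup{L} and \textup{E}. For every $h>0$, the linear innovations of the sampled process are exponentially completely regular.
\end{theorem}

This follows from Theorem~\ref{thm:bounds} below, for which we need some notation. For $M\subset\R^m$, the space
\[
V(M)=\spn\{g(u)x:u\in\R,\ x\in M\}\subset\R^p
\]
satisfies $FV(M)=V(M)$. We write $V(x)=V(\{x\})$, $V_\cG=V(\im\Sigma^\cG)$ and $V_\cJ=V(\supp\nu)$.

\begin{definition}
Let $W$ be the smallest $\Phi$-invariant subspace containing $V_\cJ$. We denote by $\rho\in[0,1)$ the spectral radius of $\Phi|_W$, with $\rho=0$ if $W=\{0\}$.
\end{definition}

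The \emph{activity} of a row $w\in\C^{1\times p}$ is the rate at which it receives noise:
\[
\kappa(w)=\begin{cases}\nu(\{x:wV(x)\ne0\})&\text{if }wV_\cG=0,\\ \infty&\text{otherwise.}\end{cases}
\]
The rows without Gaussian noise and the rows of finite activity form linear spaces
\[
\cA_0=\{w:wV_\cG=0\}\supset\cA_1=\{w:\kappa(w)<\infty\}.
\]
The corresponding observable rows are
\[
\cO_i=\spn\{aHF^k:k\ge0,\ a\in\C^{1\times d},\ aH\in\cA_i\},\qquad i=0,1.
\]
Let $q$ be the least positive integer such that every quotient of two non-zero eigenvalues of $\Phi$ which is a root of unity is a $q$th root of unity. Typically $q=1$.

\begin{definition}
Let $\cE$ be the set of left eigenvectors of $\Phi^q$ which belong to non-zero eigenvalues. With $\inf\emptyset=\infty$, put
\[
\bar\kappa(w)=\frac1q\sum_{j=0}^{q-1}\kappa(w\Phi^j),\qquad\lambda_i=\inf\{\bar\kappa(w):w\in\cE\cap\cO_i\},\qquad i=0,1.
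\]
\end{definition}

\begin{theorem}\label{thm:bounds}
Under Assumptions \textup{L} and \textup{E}, we have $0<\lambda_0\le\lambda_1\le\infty$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] The mixing coefficients satisfy
\begin{equation}\label{eq:main}
\max\{\rho,\ee^{-\lambda_1h}\}\le\liminf_{n\to\infty}\alpha(n)^{1/n}\le\limsup_{n\to\infty}\beta(n)^{1/n}\le\max\{\rho,\ee^{-\lambda_0h}\}<1 .
\end{equation}
\item[\textup{(ii)}] If $\rho>\ee^{-\lambda_0h}$, then $\alpha(n)\asymp\beta(n)\asymp n^{k-1}\rho^n$. Here $k$ is the largest size of a Jordan block of $\Phi|_W$ with an eigenvalue of modulus $\rho$.
\item[\textup{(iii)}] The innovations are finitely dependent if and only if $\rho=0$. In that case $\beta(p+1)=0$.
\end{enumerate}
\end{theorem}

In most situations the two ends of \eqref{eq:main} agree.

\begin{theorem}\label{thm:exact}
Let Assumptions \textup{L} and \textup{E} hold, together with at least one of the following conditions:
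\begin{enumerate}
\item[\textup{(a)}] $\nu$ is finite;
\item[\textup{(b)}] $\nu(\R^m\setminus\mathcal H)=\infty$ for every linear hyperplane $\mathcal H\supset\im\Sigma^\cG$, which is vacuously true if $\Sigma^\cG$ is non-singular;
\item[\textup{(c)}] $m=1$;
\item[\textup{(d)}] $F$ and $\Phi$ have no common eigenvalue.
\end{enumerate}
Then $\lambda_0=\lambda_1=:\lambda$ and
\[
\lim_{n\to\infty}\alpha(n)^{1/n}=\lim_{n\to\infty}\beta(n)^{1/n}=\max\{\rho,\ee^{-\lambda h}\}.
\]
Under \textup{(b)} we have $\lambda=\infty$, and under \textup{(d)} we have $\lambda=\inf_{w\in\cE}\bar\kappa(w)$.
\end{theorem}

\begin{proof}
By \eqref{eq:main}, only the statements about $\lambda_0$ and $\lambda_1$ need proof. Under (a), $\cA_0=\cA_1$. Under (b), let $w\in\cA_0\setminus\{0\}$. Since $V(\R^m)=\R^p$, the set $\{x:wV(x)=0\}$ is a proper subspace containing $\im\Sigma^\cG$, so $\kappa(w)=\infty$. Hence $\lambda_0=\lambda_1=\infty$. Condition (c) implies (a) or (b).

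Assume (d), and let $w\in\cE$ satisfy $\bar\kappa(w)<\infty$. We must show that $w\in\cO_1$. All $w\Phi^j$, $j\ge0$, lie in the $F$-invariant space $\cA_1$. Therefore $(w\Phi^jK)H=w\Phi^jF-w\Phi^{j+1}$ lies in $\cA_1$, and hence in $\cO_1$. By induction, $wF^j-w\Phi^j\in\cO_1$ for all $j$. If $\chi$ is the characteristic polynomial of $\Phi$, it follows that $w\chi(F)\in\cO_1$. By (d), $\chi(F)$ is invertible. It therefore maps $\cO_1$ onto itself, and $w\in\cO_1$.
\end{proof}

For a univariate driving process, the result reads as follows.

\begin{corollary}\label{cor:uni}
Let $m=1$. If $\Lb$ is a Brownian motion or $\Phi$ is nilpotent, the innovations are finitely dependent. Otherwise $\rho>0$ is the spectral radius of $\Phi$, and
\[
\lim_{n\to\infty}\alpha(n)^{1/n}=\lim_{n\to\infty}\beta(n)^{1/n}=
\begin{cases}\max\{\rho,\ee^{-h\nu(\R)}\}&\text{if }\Sigma^\cG=0\text{ and }\nu(\R)<\infty,\\ \rho&\text{otherwise.}\end{cases}
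\]
\end{corollary}

\begin{proof}
Here $V(x)=\R^p$ for $x\ne0$. So $W=\R^p$ if $\nu\ne0$, and $W=\{0\}$ if $\nu=0$. If $\Sigma^\cG\neq0$, all non-zero rows have infinite activity. If $\Sigma^\cG=0$, they all have activity $\nu(\R)$, and $\cO_0=\C^{1\times p}$ by observability. Now apply Theorems~\ref{thm:bounds}(iii) and~\ref{thm:exact}.
\end{proof}

If also $d=1$, the transfer function from $(\eps_n)$ to $(\Y_n)$ is
\[
1+zH(\I_p-zF)^{-1}K=\frac{\det(\I_p-z\Phi)}{\det(\I_p-zF)}.
\]
Thus $1/\rho$ in Corollary~\ref{cor:uni} is the smallest modulus of a zero of the moving average polynomial $\det(\I_p-z\Phi)$ of the sampled CARMA process.

One might expect the limits in Theorem~\ref{thm:exact} to exist for every model. They do not. Noise of infinite activity can hide a component of finite activity at some scales and leave it visible at others.

\begin{proposition}\label{prop:example}
For each $b\in(0,1)$ there is a model with $d=1$, $m=N=2$ and $h=1$ which satisfies Assumptions \textup{L} and \textup{E}, and for which $\rho=\ee^{-1}$, $\lambda_0=b$, $\lambda_1=\infty$ and
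\[
\liminf_{n\to\infty}\alpha(n)^{1/n}=\liminf_{n\to\infty}\beta(n)^{1/n}=\ee^{-1}<\ee^{-b}=\limsup_{n\to\infty}\alpha(n)^{1/n}=\limsup_{n\to\infty}\beta(n)^{1/n}.
\]
In particular, both bounds in \eqref{eq:main} are attained.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:ssm}}

\begin{proof}[Proof of Proposition~\ref{prop:kalman}]
Clearly $\eps_n=H\be_n$. The range of $P_n$ is the orthogonal sum of the range of $P_{n-1}$ and the span of the components of $\eps_n$. Hence
\[
P_n\X_{n+1}=FP_n\X_n=FP_{n-1}\X_n+K\eps_n ,
\]
which gives the two recursions in \eqref{eq:rec}. Since $\NN_n$ is independent of $\be_{n-1}$, we get $\Omega=\Phi\Omega\Phi^{\rm T}+Q$ with $Q=\int_0^hg(u)\Sigma^\Lb g(u)^{\rm T}\dd u$.

If $wQw^*=0$, then $wg$ vanishes on $[0,h]$, hence on $\R$, and so $w=0$. Thus $Q$ and $\Omega$ are positive definite. If $w\Phi=\mu w$ with $w\ne0$, then $(1-|\mu|^2)w\Omega w^*=wQw^*>0$. So $|\mu|<1$, and the series in \eqref{eq:rec} follows by iteration. Finally, if $H\Phi^kx=0$ for all $k\geq0$, then $\Phi^kx=F^kx$ for all $k$ by induction, and $x=0$ because $(H,F)$ is observable.
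\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

After two preliminary lemmas, we prove the upper bound of Theorem~\ref{thm:bounds} (Proposition~\ref{prop:upper}) and then the two lower bounds (Propositions~\ref{prop:low1} and~\ref{prop:low2}).

\begin{lemma}\label{lem:kappa}
\textup{(i)} The spaces $\cO_i\subset\cA_i$ are invariant under $F$, $F^{-1}$ and complex conjugation, and $\kappa$ is bounded on $\cA_1$.

\textup{(ii)} The function $\kappa$ is lower semicontinuous, and $\inf_{w\ne0}\kappa(w)>0$. In particular, $0<\lambda_0\le\lambda_1$.

\textup{(iii)} For a real row $w$, the variable $w\NN_1$ has a Gaussian part if and only if $wV_\cG\ne0$. If it has none, its L\'evy measure has mass $h\kappa(w)$.
\end{lemma}

\begin{proof}
We have $\kappa(w+w')\le\kappa(w)+\kappa(w')$ and $\kappa(zw)=\kappa(\overline w)=\kappa(wF)=\kappa(w)$ for $z\in\C\setminus\{0\}$. This gives (i), the bound being the sum of the activities of a basis of $\cA_1$.

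For every subspace $V$ the set $\{w:wV\ne0\}$ is open, so $\kappa$ is lower semicontinuous by Fatou's lemma. If $\kappa(w)=0$, the subspace $\{x:wV(x)=0\}$ contains $\im\Sigma^\cG$ and $\supp\nu$. It then equals $\R^m$, and $w=0$. Compactness of the unit sphere and $\cO_1\subset\cO_0$ give (ii).

Part (iii) follows from \eqref{eq:LK}, because $u\mapsto wg(u)x$ has only finitely many zeros in $(0,h)$ unless $wV(x)=0$.
\end{proof}

The next lemma shows that only the $W$-component of the state carries dependence.

\begin{lemma}\label{lem:split}
There is a decomposition $\be_1=\zeta+\gamma$ into linear functions of $\be_1$ such that $\zeta\in W$ and $\gamma$ is independent of $\sigma(\zeta)\vee\past$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $W$ which is orthogonal for the inner product $x^{\rm T}\Omega^{-1}y$. Put $\zeta=\Pi\be_1$ and $\gamma=(\I_p-\Pi)\be_1$. Since $\Pi\Omega=\Omega\Pi^{\rm T}$, the vector $\gamma$ is uncorrelated with $\zeta$. By the definition of $\be_1$, it is also uncorrelated with $\eps_k$, $k\le0$.

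Split each of these variables into an integral against $\Lb^\cG$ and one against $\Lb^\cJ$. By \eqref{eq:rec}, the jump part of $\be_1$ lies in $W$, so $\gamma$ has no jump part. Therefore $\gamma$ is uncorrelated with the Gaussian parts of $\zeta$ and of $\eps_k$, $k\le0$, and hence independent of them. The claim follows because $\Lb^\cJ$ is independent of $\Lb^\cG$.
\end{proof}

For the upper bound we have to absorb a small displacement of the state into the noise. The Gaussian noise does this in the directions of the $\Phi$-invariant space
\[
G=\ker\Phi^p+\sum_{i=0}^{p-1}\Phi^iU,\qquad\text{where }U=\{x\in\R^p:HF^kx\in HV_\cG\text{ for all }k\ge0\}.
\]
Note that $U$ is $F$-invariant and contains $V_\cG$, and that its annihilator in $\C^{1\times p}$ is $\cO_0$. For a measurable set $D$ of sequences in $\R^d$, define
\[
\psi_D(x)=\Pb\Bigl[\Bigl(H\Phi^kx+\sum_{i=1}^kH\Phi^{k-i}\NN_i\Bigr)_{k\ge p}\in D\Bigr],\qquad x\in\R^p .
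\]

\begin{lemma}\label{lem:gauss}
We have $|\psi_D(x+y)-\psi_D(x)|\le c\|y\|$ for all $x\in\R^p$ and $y\in G$, with $c$ independent of $D$.
\end{lemma}

\begin{proof}
Since $HU\subset HV_\cG$, there is a linear map $S\colon U\to V_\cG$ with $HS=H$ on $U$. For $u\in U$ put
\[
d_k=F^ku-SF^ku,\qquad v_0=Su,\qquad v_{k+1}=SF^{k+1}u-FSF^ku,\qquad k\ge0 .
\]
Then $v_k\in V_\cG$ and $\sum_k\|v_k\|\le c\|u\|$. Moreover $Hd_k=0$, so $\Phi d_k=Fd_k$. Hence $d_0=u-v_0$ and $d_{k+1}=\Phi d_k-v_{k+1}$. Solving this recursion and applying $H$ gives
\begin{equation}\label{eq:null}
H\Phi^ku=\sum_{i=0}^kH\Phi^{k-i}v_i,\qquad k\ge0 .
\end{equation}

For $y\in G$ we can write $\Phi^py=\sum_{j=1}^p\Phi^{p-j}u_j$ with $u_j\in U$ and $\|u_j\|\le c\|y\|$. Applying \eqref{eq:null} to each $u_j$, we find $v_i'\in V_\cG$, $i\ge1$, such that $\sum_i\|v_i'\|\le c\|y\|$ and $H\Phi^ky=\sum_{i=1}^kH\Phi^{k-i}v_i'$ for all $k\ge p$. Replacing $x$ by $x+y$ thus has the same effect as replacing every $\NN_i$ by $\NN_i+v_i'$. The Gaussian part of $\NN_i$ is non-degenerate on $V_\cG$. So this replacement changes the law of $(\NN_i)_{i\ge1}$ by at most $c\sum_i\|v_i'\|$ in total variation.
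\end{proof}

In the remaining directions we move the jump times. Let $\mu_n$ be the law of $\sum_{j=0}^{n-1}\Phi^j\NN_{-j}$. A jump of $\Lb$ of size $x$ at time $-jh-u$, $0<u<h$, will be labelled $(j,u,x)$. The labels form a Poisson process whose intensity $\mathfrak m$ is the product of counting measure, Lebesgue measure and $\nu$. Let $\Xi_{\ell,\delta}$ be its restriction to $0\le j<\ell$ and $\|x\|>\delta$. Then the law of
\[
J=\sum_{(j,u,x)\in\Xi_{\ell,\delta}}\Phi^jg(u)x
\]
is a convolution factor of $\mu_\ell$. We call $\Phi^jg'(u)x$ the \emph{tangent} of the point $(j,u,x)$. A finite configuration is \emph{spanning} if its tangents and $G$ together span $\R^p$.

We use the following theorem of Schmidt \cite{Sch}. Suppose that a complex linear recurrence sequence of order at most $p$ is not identically zero, that its characteristic roots are non-zero, and that no quotient of two distinct roots is a root of unity. Then it has at most $n_p$ zeros, where $n_p$ depends only on $p$.

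\begin{lemma}\label{lem:span}
For every $r\in(\ee^{-\lambda_0h},1)$ there are $\ell\ge1$ and $\delta>0$ such that $\Pb(\Xi_{\ell,\delta}\text{ is not spanning})<r^\ell$.
\end{lemma}

\begin{proof}
We may assume $G\ne\R^p$. Choose $t\in(0,\lambda_0)$ with $\ee^{-th}<r$. Define $\kappa_\delta$ and $\bar\kappa_\delta$ like $\kappa$ and $\bar\kappa$, with $\nu$ restricted to $\{\|x\|>\delta\}$. The functions $\bar\kappa_\delta$ are lower semicontinuous and increase to $\bar\kappa$ as $\delta\downarrow0$. The unit vectors in $\cE\cap\cO_0$ form a compact set. We can therefore fix $\delta$ such that $\bar\kappa_\delta>t$ on $\cE\cap\cO_0$.

Let $\ell>qn_p$ be a multiple of $q$. We claim that every real row $w\neq0$ with $wG=0$ satisfies
\begin{equation}\label{eq:cost}
\sum_{j=0}^{\ell-1}\kappa_\delta(w\Phi^j)\ge(\ell-qn_p)t .
\end{equation}
The annihilator of $G$ is $\Phi$-invariant and contained in $\cO_0$. The matrix $\Phi$ acts invertibly on it, because $\R^p=\ker\Phi^p\oplus\im\Phi^p$. Hence the complex span of $\{w\Phi^{qi}:i\ge0\}$ contains some $w'\in\cE\cap\cO_0$. Let $0\le s<q$, and let $v\in\R^p$ satisfy $w'\Phi^sv\ne0$. Then $i\mapsto w\Phi^{qi+s}v$ is a linear recurrence sequence of order at most $p$ which is not identically zero. Its roots are non-zero eigenvalues of $\Phi^q$. By the choice of $q$, no quotient of two distinct ones is a root of unity, so the sequence has at most $n_p$ zeros. Consequently, if $w'\Phi^sV(x)\ne0$, then $w\Phi^{qi+s}V(x)\ne0$ for at least $\ell/q-n_p$ of the indices $0\le i<\ell/q$. Integrating over $x$ and summing over $s$ bounds the left-hand side of \eqref{eq:cost} below by $(\ell-qn_p)\bar\kappa_\delta(w')$. This proves the claim.

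If $w\Phi^jV(x)\ne0$, the analytic function $w\Phi^jg(\cdot)x$ is non-zero and tends to zero at infinity. Its derivative is therefore non-zero almost everywhere. So the expected number of points of $\Xi_{\ell,\delta}$ whose tangent is not annihilated by $w$ equals $h\sum_{j<\ell}\kappa_\delta(w\Phi^j)$. By \eqref{eq:cost}, any fixed proper subspace containing $G$ contains all tangents with probability at most $\ee^{-th(\ell-qn_p)}$.

If $\Xi_{\ell,\delta}$ is not spanning, there are $k<p$ of its points whose tangents, together with $G$, span a proper subspace containing all the other tangents. By the multivariate Mecke equation \cite[Theorem 4.4]{LP}, the expected number of such ordered $k$-tuples is obtained by fixing the $k$ points, computing the probability for an independent copy of $\Xi_{\ell,\delta}$, and integrating against $\mathfrak m^{\otimes k}$. Hence
\[
\Pb(\Xi_{\ell,\delta}\text{ is not spanning})\le\sum_{k=0}^{p-1}\bigl(\ell h\,\nu(\{\|x\|>\delta\})\bigr)^k\ee^{-th(\ell-qn_p)},
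\]
which is smaller than $r^\ell$ for large $\ell$.
\end{proof}

Let $\mathcal T$ be the set of Borel functions $\psi\colon\R^p\to[-1,1]$ with $|\psi(x+y)-\psi(x)|\le\|y\|$ for all $x\in\R^p$ and $y\in G$. For a finite signed measure $\tau$ put $\|\tau\|_*=\sup_{\psi\in\mathcal T}|\int\psi\dd\tau|$, and let $\Phi^j\tau$ denote the image of $\tau$ under $\Phi^j$. The class $\mathcal T$ is translation invariant, $G$ is $\Phi$-invariant and the powers of $\Phi$ are bounded. Therefore
\begin{equation}\label{eq:norm}
\|\tau\|_*\le\|\tau\|_{\rm TV},\qquad\|\tau*\tau'\|_*\le\|\tau\|_*\|\tau'\|_{\rm TV},\qquad\sup_{j\geq0}\|\Phi^j\tau\|_*\le c\|\tau\|_* .
\end{equation}

\begin{lemma}\label{lem:smooth}
For every $r\in(\ee^{-\lambda_0h},1)$ there are $\ell\geq1$ and non-negative measures $f$ and $\sigma$ such that $\mu_\ell=f+\sigma$, $\|\sigma\|_{\rm TV}\le r^\ell$ and $\|f*\delta_y-f\|_*\le c\|y\|$ for all $y\in\R^p$.
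\end{lemma}

\begin{proof}
If $G=\R^p$, take $\ell=1$ and $f=\mu_1$. Otherwise take $\ell$ and $\delta$ from Lemma~\ref{lem:span}. By \eqref{eq:norm}, it suffices to decompose the law of $J$.

List the points of $\Xi_{\ell,\delta}$ in random order. Given their number $k$ and their first coordinates $\mathbf j=(j_1,\dots,j_k)$, the vector $\mathbf u=(u_1,\dots,u_k)$ is uniform on $(0,h)^k$ and independent of $\mathbf x=(x_1,\dots,x_k)$. The pairs $(\mathbf u,\mathbf x)$ which give a spanning configuration form an open set $O_{k,\mathbf j}\subset(0,h)^k\times\R^{mk}$. By Lemma~\ref{lem:span} and inner regularity, there are $\chi_{k,\mathbf j}\in C_c^\infty(O_{k,\mathbf j})$ with values in $[0,1]$, only finitely many of them non-zero, such that $\E\chi_{k,\mathbf j}(\mathbf u,\mathbf x)\ge1-r^\ell$. Here the expectation is also over $k$ and $\mathbf j$. Define
\[
\int\psi\dd f=\E[\chi_{k,\mathbf j}(\mathbf u,\mathbf x)\psi(J)] .
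\]
It remains to prove the Lipschitz estimate. It is enough to do so for small $\|y\|$ and for the contribution of one pair $(k,\mathbf j)$, which we drop from the notation.

Write $\Gamma(\mathbf u,\mathbf x)=\sum_i\Phi^{j_i}g(u_i)x_i$, and let $\varpi\colon\R^p\to\R^p/G$ be the quotient map. On $O$ the derivative $\partial_{\mathbf u}(\varpi\Gamma)$ is surjective, so it has a smooth right inverse $R$. Choose $\tilde\chi\in C_c^\infty(O)$ equal to one near $\supp\chi$. For fixed $\mathbf x$, let $\Psi$ be the time-one map of the vector field $\mathbf u\mapsto\tilde\chi(\mathbf u,\mathbf x)R(\mathbf u,\mathbf x)\varpi y$. It is a diffeomorphism of $(0,h)^k$. Both $\Psi$ and $\Psi^{-1}$ are within $c\|y\|$ of the identity in the $C^1$ norm, uniformly in $\mathbf x$.

For small $\|y\|$, trajectories starting in $\supp\chi$ stay in $\{\tilde\chi=1\}$, and $\varpi\Gamma$ moves along them with velocity $\varpi y$. Suppressing $\mathbf x$, we conclude that on $\supp\chi$ the vector $\Gamma(\Psi\mathbf u)-\Gamma(\mathbf u)-y$ lies in $G$ and has norm at most $c\|y\|$. For $\psi\in\mathcal T$ it follows that
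\begin{align*}
\int\psi(\Gamma(\mathbf u)+y)\chi(\mathbf u)\dd\mathbf u
&=\int\psi(\Gamma(\Psi\mathbf u))\chi(\mathbf u)\dd\mathbf u+O(\|y\|)\\
&=\int\psi(\Gamma(\mathbf u))\chi(\Psi^{-1}\mathbf u)\,|\det\partial\Psi^{-1}(\mathbf u)|\dd\mathbf u+O(\|y\|)\\
&=\int\psi(\Gamma(\mathbf u))\chi(\mathbf u)\dd\mathbf u+O(\|y\|),
\end{align*}
uniformly in $\psi$ and $\mathbf x$. Integration over $\mathbf x$ finishes the proof.
\end{proof}

From now on we write $\varphi(n)=\|\Phi^n|_W\|$, so that $\varphi(n)^{1/n}\to\rho$.

\begin{proposition}\label{prop:upper}
For every $r\in(\ee^{-\lambda_0h},1)$ there is a constant $c$ such that
\[
\beta(n+p+1)\le c\Bigl(r^n+\sum_{j=0}^nr^j\varphi(n-j)\Bigr),\qquad n\ge1 .
\]
\end{proposition}

\begin{proof}
Take $\ell$, $f$ and $\sigma$ from Lemma~\ref{lem:smooth}, and let $k=\lfloor n/\ell\rfloor$. Write $\mu^{(i)}$, $f^{(i)}$ and $\sigma^{(i)}$ for the images of $\mu_\ell$, $f$ and $\sigma$ under $\Phi^{i\ell}$. The law $\mu_n$ has the convolution factor
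\[
\mu^{(0)}*\dots*\mu^{(k-1)}=\sigma^{(0)}*\dots*\sigma^{(k-1)}+\sum_{i=0}^{k-1}\sigma^{(0)}*\dots*\sigma^{(i-1)}*f^{(i)}*\mu^{(i+1)}*\dots*\mu^{(k-1)} .
\]
For $v\in W$ we have $f^{(i)}*\delta_{\Phi^nv}-f^{(i)}=\Phi^{i\ell}(f*\delta_{\Phi^{n-i\ell}v}-f)$. Lemma~\ref{lem:smooth} and \eqref{eq:norm} therefore give
\begin{equation}\label{eq:shift}
\|\mu_n*\delta_{\Phi^nv}-\mu_n\|_*\le2r^{k\ell}+c\|v\|\sum_{i=0}^{k-1}r^{i\ell}\varphi(n-i\ell).
\end{equation}

By \eqref{eq:rec}, $\be_{n+1}=\Phi^n\zeta+\Phi^n\gamma+\sum_{j<n}\Phi^j\NN_{n+1-j}$. Let $\tau_n$ be the law of $\Phi^n\gamma$. Lemma~\ref{lem:split} shows that
\[
\Pb\bigl[(\eps_{n+1+i})_{i\ge p}\in D\bigm|\sigma(\zeta)\vee\past\bigr]=\int\psi_D\dd(\mu_n*\tau_n*\delta_{\Phi^n\zeta}).
\]
The unconditional probability is the expectation of the same expression with $\zeta$ replaced by an independent copy $\zeta'$. By Lemma~\ref{lem:gauss}, $\psi_D/c\in\mathcal T$ for a constant $c$ which does not depend on $D$. We apply \eqref{eq:shift} with $v=\zeta-\zeta'$ and take expectations. Since $\E\|\zeta\|<\infty$, the assertion follows.
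\end{proof}

Since the innovations are uncorrelated, linear functions of the past give no lower bound for $\alpha(n)$. The next lemma shows that non-linear functions detect all of $\Phi^pW$.

\begin{lemma}\label{lem:nonlin}
The linear space $\mathcal D=\{\E[\phi\,\be_1]:\phi\text{ real, bounded and }\past\text{-measurable}\}$ contains $\Phi^pW$.
\end{lemma}

\begin{proof}
Let $w$ be a real row with $w\mathcal D=0$. We must show that $w\Phi^pW=0$. A jump with label $(j,u,x)$, $j\ge-1$, contributes
\[
t(j,u,x)=w\Phi^{j+1}g(u)x\quad\text{to }w\be_1,\qquad z_i(j,u,x)=1_{\{i\le j\}}H\Phi^{j-i}g(u)x\quad\text{to }\eps_{-i},\ i\ge0 .
\]
These functions belong to $L^2(\mathfrak m)$. Write $z=(z_i)_{i\ge0}$, and $\theta z=\sum_i\theta_iz_i$ for a finitely supported sequence $\theta$ of real rows. Since $w\mathcal D=0$, the derivative of $\log\E\exp(\ii sw\be_1+\ii\sum_i\theta_i\eps_{-i})$ at $s=0$ vanishes for every $\theta$. By \eqref{eq:LK}, this means that $\int t(\ee^{\ii\theta z}-1)\dd\mathfrak m$ is a linear function of $\theta$.

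Let $z^\circ$ be any scalar coordinate of $z$. Differentiating in the corresponding coordinate of $\theta$ shows that $\int tz^\circ\ee^{\ii\theta z}\dd\mathfrak m$ does not depend on $\theta$. Consider the image under $z$ of the finite signed measure $tz^\circ\mathfrak m$. All its finite-dimensional marginals are multiples of $\delta_0$. Those which include the coordinate $z^\circ$ give no mass to the origin, and so they vanish. The image measure is therefore zero:
\begin{equation}\label{eq:zero}
\int tz^\circ\psi(z)\dd\mathfrak m=0\qquad\text{for all bounded measurable }\psi .
\end{equation}

If $Hg(\cdot)x$ vanishes identically, then $HF^kg(u)x=Hg(u+kh)x=0$ for all $k$, and $g(\cdot)x=0$ by observability. By analyticity, then, $Hg(u)x=0$ implies $g(u)x=0$ outside an $\mathfrak m$-null set. Fix $k\ge p-1$. Up to a null set, we obtain
\[
\{z_k\ne0,\ z_i=0\text{ for all }i>k\}=\{(j,u,x):j=k,\ g(u)x\ne0\}.
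\]
On this set, $(z_k,\dots,z_{k-p+1})=(H\Phi^ig(u)x)_{0\leq i<p}$ determines $g(u)x$ linearly, because $(H,\Phi)$ is observable. So $t$ is a linear function of $z$ there. In \eqref{eq:zero} we may thus take for $\psi(z)$ the indicator of this set times the sign of $tz^\circ$. Letting $z^\circ$ run through the coordinates of $z_k$, we find that $t=0$ almost everywhere on the set. Hence $w\Phi^{k+1}g(u)x=0$ for almost all $(u,x)$, and $w\Phi^{k+1}V_\cJ=0$ by continuity and analyticity. As $k\ge p-1$ was arbitrary, $w\Phi^pW=0$.
\end{proof}

\begin{proposition}\label{prop:low1}
For all large $n$, we have $\alpha(n)\ge c\,\varphi(n)$.
\end{proposition}

\begin{proof}
Let $\phi$ be real, bounded, centred and $\past$-measurable, and let $v$ be a real row. By observability, $v=\sum_{k<p}a_kH\Phi^k$ with real rows $a_k$. By \eqref{eq:rec} and Lemma~\ref{lem:split},
\[
T_n:=\sum_{k=0}^{p-1}a_k\eps_{n+1+k}=v\Phi^n\zeta+T_n',
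\]
where $T_n'$ is independent of $\sigma(\zeta)\vee\past$. Stationarity and infinite divisibility give
\[
|\E\ee^{\ii T_n'}|\ge|\E\ee^{\ii T_n}|=|\E\ee^{\ii T_0}|>0.
\]
Since $\E\phi=0$ and $\E[\phi\zeta]=\E[\phi\be_1]$, a Taylor expansion yields
\[
\E[\phi\,\ee^{\ii T_n}]=\E\ee^{\ii T_n'}\;\E[\phi(\ee^{\ii v\Phi^n\zeta}-1)]=\E\ee^{\ii T_n'}\bigl(\ii v\Phi^n\E[\phi\be_1]+O(\varphi(n)^2)\bigr).
\]
By \eqref{eq:cov}, it follows that $|v\Phi^n\E[\phi\be_1]|\le c(\alpha(n)+\varphi(n)^2)$.

Centring $\phi$ does not change $\E[\phi\be_1]$. We can therefore let $v$ and $\E[\phi\be_1]$ run through bases of $\R^{1\times p}$ and $\mathcal D$, and obtain $\|\Phi^n|_{\mathcal D}\|\le c(\alpha(n)+\varphi(n)^2)$. Because $W=\Phi^pW\oplus(W\cap\ker\Phi^p)$, Lemma~\ref{lem:nonlin} gives $\varphi(n)\le c\|\Phi^n|_{\mathcal D}\|$ for $n\ge p$. The assertion follows since $\varphi(n)\to0$.
\end{proof}

\begin{proposition}\label{prop:low2}
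If $w\in\cE\cap\cO_1$ and $\bar\kappa(w)<\infty$, then $\alpha(n)\ge c\,\ee^{-\bar\kappa(w)hn}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
By monotonicity we may assume that $q$ divides $n$. Multiplying $w$ by $\ii$ if necessary, we may also assume that $w_0=\operatorname{Re}w\ne0$. Both $w_0$ and $w_0\Phi^n=\operatorname{Re}(w\Phi^n)$ are real elements of $\cO_1$. By the Cayley--Hamilton theorem and Lemma~\ref{lem:kappa}(i),
\[
w_0=\sum_{k=0}^{p-1}a_kHF^k,\qquad w_0\Phi^n=\sum_{k=0}^{p-1}b_kHF^{-k},
\]
with real rows $a_k,b_k$ such that $a_kH,b_kH\in\cA_1$. The first recursion in \eqref{eq:rec} gives
\begin{align*}
HF^k\be_n&=\eps_{n+k}-\sum_{i=0}^{k-1}HF^i(\NN_{n+k-i}-K\eps_{n+k-i-1}),\\
HF^{-k}\be_0&=\eps_{-k}+\sum_{i=0}^{k-1}HF^{i-k}(\NN_{-i}-K\eps_{-i-1}).
\end{align*}
Hence there are real rows $v_k^\pm\in\cA_1$ such that
\[
T^+=w_0\be_n+\sum_{k=1}^{p}v_k^+\NN_{n+k}\qquad\text{and}\qquad T^-=w_0\Phi^n\be_0+\sum_{k=0}^{p-1}v_k^-\NN_{-k}
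\]
are measurable with respect to $\mathscr F_n^\infty$ and $\past$, respectively. Their difference
\[
T^+-T^-=\sum_{j=0}^{n-1}w_0\Phi^j\NN_{n-j}+\sum_{k=1}^pv_k^+\NN_{n+k}-\sum_{k=0}^{p-1}v_k^-\NN_{-k}
\]
is a sum of independent terms. We have $\sum_{j<n}\kappa(w_0\Phi^j)\le\sum_{j<n}\kappa(w\Phi^j)=n\bar\kappa(w)$, and $\kappa$ is bounded on $\cA_1$. By Lemma~\ref{lem:kappa}(iii), $T^+-T^-$ has an atom $s$ of mass at least $c\,\ee^{-\bar\kappa(w)hn}$.

On the other hand, $T^+$ has no atoms. Indeed, $w_0\neq0$ annihilates $\ker\Phi^p$, so $w_0\Phi^j\ne0$ for all $j\geq0$. By Lemma~\ref{lem:kappa}(ii) and (iii), the variable $w_0\be_n=\sum_{j\ge0}w_0\Phi^j\NN_{n-j}$ then has a Gaussian part or an infinite L\'evy measure. The inversion formula for atoms now gives
\[
\Pb(T^+-T^-=s)=\lim_{M\to\infty}\frac1{2M}\int_{-M}^M\ee^{-\ii\theta s}\bigl(\E\ee^{\ii\theta(T^+-T^-)}-\E\ee^{\ii\theta T^+}\E\ee^{-\ii\theta T^-}\bigr)\dd\theta ,
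\]
since the subtracted product is the characteristic function of an atomless law. By \eqref{eq:cov}, the right-hand side is at most $16\alpha(n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mix} and~\ref{thm:bounds}]
Lemma~\ref{lem:kappa} gives $0<\lambda_0\le\lambda_1$, and Proposition~\ref{prop:kalman} gives $\rho<1$. By Proposition~\ref{prop:upper}, $\limsup\beta(n)^{1/n}\le\max\{\rho,r\}$ for every $r\in(\ee^{-\lambda_0h},1)$. This proves the upper bound in \eqref{eq:main}, and with it Theorem~\ref{thm:mix}. The lower bound follows from Propositions~\ref{prop:low1} and~\ref{prop:low2}.

For (ii), the Jordan form gives $\varphi(n)\asymp n^{k-1}\rho^n$. If we choose $r<\rho$ in Proposition~\ref{prop:upper}, we get $\beta(n)\le cn^{k-1}\rho^n$. Proposition~\ref{prop:low1} gives the matching lower bound for $\alpha(n)$.

For (iii), note that $\rho>0$ excludes finite dependence by (i). If $\rho=0$, then $\Phi^p\zeta=0$. So $(\eps_k)_{k\ge p+1}$ is a function of $\gamma$ and $(\NN_k)_{k\ge2}$, and it is independent of $\past$ by Lemma~\ref{lem:split}.
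\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $s_k=2^{4^k}$, $k\ge1$, so that $s_{k+1}=s_k^4$. Let $L_1$ be the centred pure jump L\'evy process with L\'evy measure $\sum_ks_k^2\,\mathcal U_k$, where $\mathcal U_k$ is the uniform distribution on $(0,\ee^{-s_k})$. Let $L_2$ be an independent compensated Poisson process with rate $b$. Take $h=1$, $\Lb=(L_1,L_2)^{\rm T}$ and
\[
A=\begin{pmatrix}-1&-2\\0&-1\end{pmatrix},\quad B=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad C=\begin{pmatrix}1&0\end{pmatrix},\quad\text{so that}\quad\ee^{Au}B=\ee^{-u}\begin{pmatrix}1&1-2u\\0&1\end{pmatrix}.
\]
Here $\mathcal R=\R^2$ and $\mathcal N=\{0\}$, and we take $\pi$ to be the identity. Write $\X_n=(Y_n,Z_n)^{\rm T}$. Since $\int_0^\infty(1-2u)\ee^{-2u}\dd u=0$, the variable $Z_n$ is uncorrelated with $Y_k$, $k\le n$. It follows that
\[
\varepsilon_n=Y_n-\ee^{-1}Y_{n-1},\qquad\be_n=\begin{pmatrix}\varepsilon_n\\Z_n\end{pmatrix},\qquad\Phi=\ee^{-1}\begin{pmatrix}0&-2\\0&1\end{pmatrix}.
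\]
Thus $W=\R^2$, $\rho=\ee^{-1}$ and $q=1$. The set $\cE$ consists of the non-zero multiples of $(0,1)$, which have activity $b$. Moreover $\cO_0=\C^{1\times2}$, while $\cO_1=\{0\}$ because $\kappa(H)=\infty$. So $\lambda_0=b$ and $\lambda_1=\infty$. In view of \eqref{eq:main}, it remains to show that
\begin{equation}\label{eq:subseq}
\beta(n)\le\ee^{-n+o(n)}\ \text{ along }n=s_k^2,\qquad\alpha(n)\ge\ee^{-bn-o(n)}\ \text{ along }n=s_k^3 .
\end{equation}
We have $\varepsilon_n=\xi_n+\eta_n$, where the $\xi_n=\int_{n-1}^n\ee^{u-n}\dd L_1(u)$ are i.i.d.\ and independent of the variables
\[
\eta_n=-2\int_{-\infty}^{n-1}\ee^{u-n}\dd L_2(u)+\int_{n-1}^n\bigl(1-2(n-u)\bigr)\ee^{u-n}\dd L_2(u).
\]

For the first half of \eqref{eq:subseq}, let $\omega(y)$ be the total variation norm of the difference between the laws of $\xi_1$ and $\xi_1+y$. With probability $1-\ee^{-s_l^2}$, the $l$th term of the L\'evy measure of $L_1$ produces a jump in $(0,1)$. Given everything except the size of the first such jump, $\xi_1$ is uniform on an interval of length at least $\ee^{-1-s_l}$. Therefore
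\[
\omega(y)\le2\ee^{-s_l^2}+2\ee^{1+s_l}|y|,\qquad l\ge1 .
\]
The noise before time $0$ enters $\varepsilon_i$, $i\ge1$, only through the summand $-2\ee^{-i}Z_0$. Conditioning on the increments of $L_2$ after time $0$, we get $\beta(n)\le\sum_{i\ge n}\E\,\omega(2\ee^{-i}(Z_0-Z_0'))$, with $Z_0'$ an independent copy of $Z_0$. Let $n=s_k^2$, and use the $l$th estimate for $\omega$ when $s_l^2\le i<s_{l+1}^2=s_l^8$. This gives
\[
\beta(n)\le c\sum_{l\ge k}\bigl(s_l^8\ee^{-s_l^2}+\ee^{s_l-s_l^2}\bigr)=\ee^{-n+o(n)} .
\]

For the second half, fix $\theta\ge1$ with $(2\theta)^{-b}\le\frac12\ee^{-8b}$. As an integral against $L_2$, the variable $\ee^n\eta_n$ has kernel $-2\ee^u$ on $(-\infty,n-1)$. The kernel of $\ee^n\eta_n-\eta_0$ vanishes outside $[-1,n]$ and equals $-2\ee^u$ on $(0,n-1)$. We use \eqref{eq:LK} and the bound $|\int_{y_0}^{y_1}y^{-1}\cos y\dd y|\le2$ for $1\le y_0\le y_1$, and obtain
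\begin{align*}
|\E\ee^{\ii\theta(\ee^n\eta_n-\eta_0)}|&\ge\exp\Bigl(-4b-b\int_0^{n-1}\bigl(1-\cos(2\theta\ee^u)\bigr)\dd u\Bigr)\ge\ee^{-b(n+5)},\\
|\E\ee^{\ii\theta\ee^n\eta_n}|&\le\exp\Bigl(-b\int_{-\log(2\theta)}^{n-1}\bigl(1-\cos(2\theta\ee^u)\bigr)\dd u\Bigr)\le(2\theta)^{-b}\ee^{-b(n-3)}\le\tfrac12\ee^{-b(n+5)} .
\end{align*}
Applying \eqref{eq:cov} to $\ee^{-\ii\theta\varepsilon_0}$ and $\ee^{\ii\theta\ee^n\varepsilon_n}$ now yields
\[
16\,\alpha(n)\ge\tfrac12\ee^{-b(n+5)}\,|\E\ee^{\ii\theta\xi_1}|\,|\E\ee^{\ii\theta\ee^n\xi_1}| .
\]
The factor $|\E\ee^{\ii\theta\xi_1}|$ is a positive constant. For $n=s_k^3$ we have $s_k^2=n^{2/3}$ and $s_{k+1}=n^{4/3}$, so
\[
-\log|\E\ee^{\ii\theta\ee^n\xi_1}|\le2\sum_{l\le k}s_l^2+\theta^2\ee^{2n}\sum_{l>k}s_l^2\ee^{-2s_l}=o(n).
\]
This proves \eqref{eq:subseq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Andrews, D.W.K. (1984). Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.} \textbf{21} 930--934.

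\bibitem{Ba} Bardet, J.-B., Christen, A., Guillin, A., Malrieu, F. and Zitt, P.-A. (2013). Total variation estimates for the TCP process. \emph{Electron. J. Probab.} \textbf{18}. arXiv:1112.6298.

\bibitem{BF} Boubacar Mainassara, Y. and Francq, C. (2011). Estimating structural VARMA models with uncorrelated but non-independent error terms. \emph{J. Multivariate Anal.} \textbf{102} 496--505.

\bibitem{Bra} Bradley, R.C. (2007). \emph{Introduction to Strong Mixing Conditions}, Vol.~1. Heber City, UT: Kendrick Press.

\bibitem{Br} Brockwell, P.J. (2001). L\'evy-driven CARMA processes. \emph{Ann. Inst. Statist. Math.} \textbf{53} 113--124.

\bibitem{DLS} Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. Providence, RI: Amer. Math. Soc.

\bibitem{Ku} Kulik, A.M. (2009). Exponential ergodicity of the solutions to SDE's with a jump noise. \emph{Stochastic Process. Appl.} \textbf{119} 602--632.

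\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge: Cambridge Univ. Press.

\bibitem{MS} Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. \emph{Stochastic Process. Appl.} \textbf{117} 96--120.

\bibitem{Ma} Masuda, H. (2004). On multidimensional Ornstein--Uhlenbeck processes driven by a general L\'evy process. \emph{Bernoulli} \textbf{10} 97--120.

\bibitem{Mo} Mokkadem, A. (1988). Mixing properties of ARMA processes. \emph{Stochastic Process. Appl.} \textbf{29} 309--315.

\bibitem{PT} Pham, T.D. and Tran, L.T. (1985). Some mixing properties of time series models. \emph{Stochastic Process. Appl.} \textbf{19} 297--303.

\bibitem{Sa} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge: Cambridge Univ. Press.

\bibitem{SS} Schlemm, E. and Stelzer, R. (2012). Multivariate CARMA processes, continuous-time state space models and complete regularity of the innovations of the sampled processes. \emph{Bernoulli} \textbf{18} 46--63.

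\bibitem{SS2} Schlemm, E. and Stelzer, R. (2012). Quasi maximum likelihood estimation for strongly mixing state space models and multivariate L\'evy-driven CARMA processes. \emph{Electron. J. Stat.} \textbf{6} 2185--2234.

\bibitem{Sch} Schmidt, W.M. (1999). The zero multiplicity of linear recurrence sequences. \emph{Acta Math.} \textbf{182} 243--282.

\bibitem{Si} Simon, T. (2011). On the absolute continuity of multidimensional Ornstein--Uhlenbeck processes. \emph{Probab. Theory Related Fields} \textbf{151} 173--190.

\bibitem{Wa} Wang, J. (2012). On the exponential ergodicity for L\'evy driven Ornstein--Uhlenbeck processes. arXiv:1205.4510.

\end{thebibliography}

\end{document}
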